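\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{proposition}{Proposition}
\newtheorem{conjecture}{Conjecture}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\poly}{\operatorname{poly}}

\title{Framing functions, clasp numbers and a quantitative Dehn's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Dehn's lemma to discs with any number of holes: the clasp number of a knot is bounded by a universal polynomial in any value of its framing function. We also determine when the framing function takes a value less than four, and find the optimal lower bound for $n_K(0)$ in terms of the genus, which disproves a conjecture of Ito.
\end{abstract}
\maketitle

By a {\em compressing disc} of an oriented knot $K\subset S^{3}$ we mean a singular disc bounded by $K$ whose interior is transverse to $K$. A point at which $K$ pierces the interior is a {\em hole}, and the sum of the signs of the holes is the {\em framing} of the disc. The {\em framing function} of Greene and Wiest \cite{gw} is
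\[ n_{K}(k)= \textrm{the least number of holes of a compressing disc of } K \textrm{ with framing } k .\]
Its minimum $L(K)=\min_k n_K(k)$ is the {\em knottedness} of Pannwitz \cite{pan}. A {\em clasp disc} is an immersed compressing disc whose singularities are disjoint clasps, and the {\em clasp number} $\cl(K)$ is the least number of clasps in such a disc. A clasp produces two holes of the same sign, which we call the sign of the clasp. Thus $L(K)\leq 2\cl(K)$.

Our main result is an inequality in the other direction.

\begin{theorem}
\label{theorem:main}
There is a constant $C>0$ such that $\cl(K)\leq n_{K}(k)^{C}$ for every knot $K$ in $S^{3}$ and every $k\in\Z$.
\end{theorem}

The case $n_K(k)=0$ is Dehn's lemma \cite{pa}. In general, the theorem says that a disc with few holes, however complicated its double curves and triple points may be, can be traded for a disc with only a few clasps. So the knottedness and the clasp number are polynomially equivalent, and the unknotting number $u(K)\leq\cl(K)$ is at most $n_K(k)^C$.

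Ito \cite{it} strengthened Dehn's lemma by proving that $n_K(0)\geq 4$ for every non-trivial knot, as conjectured in \cite{gw}. For discs with fewer than four holes we have an exact form of Theorem \ref{theorem:main}, of which Ito's theorem is the case $k=0$.

\begin{theorem}
\label{theorem:three}
Let $K$ be a non-trivial knot. Then $n_K(k)\leq 3$ if and only if $1\leq |k|\leq 3$ and $K$ bounds a clasp disc with exactly one clasp, whose sign is that of $k$. In particular, $n_K(k)\geq 4$ for all $k$ unless $K$ is a doubled knot.
\end{theorem}

Ito also proved that $n_K(0)\geq 2g(K)$, where $g(K)$ is the genus, and conjectured that $n_K(0)\geq 4g(K)$. The connected sum formula of \cite{gw} already implies that the square knot is a counterexample. We show that Ito's two bounds admit no improvement in terms of the genus, even for hyperbolic knots.

\begin{theorem}
\label{theorem:genus}
For every $g\geq 1$, the minimum of $n_K(0)$ over all knots of genus $g$ is $\max\{4,2g\}$. It is attained by a hyperbolic, alternating, fibered knot.
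\end{theorem}

To prove Theorem \ref{theorem:main} we cut a compressing disc along the JSJ tori and the boundaries of the thin parts, and then rebuild it with a controlled singular set. The use of area to bound the part of a 3-manifold seen by a 2-complex is in the spirit of Agol and Liu \cite{al}, and our cusp estimate is a crude form of those of Agol \cite{ag1} and Lackenby \cite{la}. The hyperbolic case of Theorem \ref{theorem:three} rests on Agol's classification of immersed pairs of pants \cite{ag2}.

We begin by measuring singular sets. Maps are piecewise smooth and surfaces are oriented. Implied constants are universal, and $\poly(m)$ denotes a quantity whose absolute value is bounded by a universal polynomial in $m$.

A {\em multicurve} is a finite collection of oriented closed curves on a surface. It is {\em generic} if its only singularities are transverse crossings, and its {\em complexity} is then the number of crossings plus the number of components. We consider maps of compact surfaces into 3-manifolds of two kinds: proper maps whose boundary is a generic multicurve, and compressing discs. Such a map is {\em generic} if its singularities are transverse double curves, triple points and branch points, the last two lying away from the image of the boundary. Near a {\em branch point} the map is the cone on a generic closed curve in a small sphere. The triple and branch points divide the double curves into arcs and circles. The {\em complexity} of the map is the number of these plus the number of boundary components. It is subadditive when maps into adjacent submanifolds are glued, and it is at least half the complexity of the boundary multicurve.

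We will use the following observation.
\begin{itemize}
\item[$(*)$] Suppose that a surface made of $N$ triangles is mapped to a flat or hyperbolic 3-manifold, each triangle going to a geodesic triangle of diameter less than a tenth of the local injectivity radius. If the vertices are in general position, then the map is generic, of complexity $O(N^3)$.
\end{itemize}
Indeed, in a projective chart the triangles are affine, so two of them meet in at most a segment and three of them in at most a point.

The first proposition keeps count in the classical finger move construction of clasp discs.

\begin{proposition}
\label{prop:finger}
If $K$ bounds a generic disc of complexity $m$, then $\cl(K)=O(m^2)$.
\end{proposition}
\begin{proof}
The preimage of the singular set is a graph in $D^2$, which lies in the 1-skeleton of a triangulation with $O(m)$ triangles. Mark one preimage of each triple point, of each branch point, and of an interior point of each double arc or circle. Running parallel to a spanning tree of the dual graph, join the marked points to $\partial D^2$ by disjoint arcs, each crossing the singular graph $O(m)$ times. In general position, the images of these arcs are disjoint embedded arcs which meet $K$ only at their endpoints on $\partial D^2$. Remove from $D^2$ a thin strip along each arc and a small disc around its marked point, and call the remaining disc $D'$.

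At a branch point we choose the small disc as follows. In polar coordinates on a small ball, the map is the cone on a closed curve $c:[0,1]\to S^2$, and the strip arrives along the ray through a simple point $c(0)=c(1)$. Let $\partial D'$ enter the ball along the ray through $c(\delta)$, pass over $c([\delta,1-\delta])$ with strictly decreasing radius, and leave along the ray through $c(1-\delta)$. The image is an embedded arc on which the radius has a single local minimum, so it is unknotted in the ball.

After straightening these arcs, we can retract all the fingers along the embedded strips. Hence the image of $\partial D'$ is a knot isotopic to $K$. The disc $D'$ is immersed without triple points or double circles. It has $O(m^2)$ double arcs, each a clasp or a ribbon singularity.

A ribbon singularity has one preimage arc in the interior of $D'$. Its midpoint can be joined to $\partial D'$ by a path avoiding the other preimage arcs, because every region cut out by the properly embedded ones meets $\partial D'$. Removing a thin strip along this path turns the ribbon singularity into two clasps. We do this for each of them in turn.
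\end{proof}

The second proposition fills in curves on a torus. It is important that the bounds depend only on the number of crossings and components, and not on any coordinates on the torus.

\begin{proposition}
\label{prop:torus}
Let $\Gamma$ be a generic multicurve of complexity at most $m$ on a torus $T$, with its components partitioned into blocks. Each of the following is realized by a generic proper map of complexity $\poly(m)$.
\begin{enumerate}
\item[(a)] Given a generic multicurve $\Gamma'$ of complexity at most $m$ homotopic to $\Gamma$, annuli in $T\times[0,1]$ joining corresponding components of $\Gamma\times\{0\}$ and $\Gamma'\times\{1\}$.
\item[(b)] Connected planar surfaces in $T\times[0,1]$, one for each block, bounded by that block in $T\times\{0\}$ and a single curve in $T\times\{1\}$. The latter curve may be omitted for any block whose total class in $H_1(T)$ is zero.
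\item[(c)] If $T$ bounds a solid torus $V$ and every block has total class zero in $H_1(V)$, connected planar surfaces in $V$ bounded by the blocks.
\end{enumerate}
\end{proposition}
\begin{proof}
Call a homeomorphism $T\to\R^2/\Z^2$ a {\em chart} for $\Gamma$ if it makes $\Gamma$ polygonal, with $\poly(m)$ edges and total length $\poly(m)$. In a chart, the homology classes of the components have coordinates $\poly(m)$.

Charts exist. Indeed, $\Gamma$ lies in the 1-skeleton of a triangulation of $T$ with $O(m)$ triangles. After a bounded number of barycentric subdivisions, we can cut $T$ along two simple edge cycles crossing once, and obtain a triangulated disc in which no interior edge joins two boundary vertices. By Tutte's theorem, in the form given in \cite{fl}, this disc has a straight-line embedding onto the unit square with the boundary vertices equally spaced on each side. A local adjustment puts the crossings of $\Gamma$ in the interiors of edges.

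(a) Suppose first that $\Gamma$ and $\Gamma'$ have a common chart. Lift corresponding components to $\R^2$, starting in the unit square, and take the straight-line homotopies. Their traces are $\poly(m)$-Lipschitz annuli. Keeping the boundary fixed, approximate them by $\poly(m)$ small affine triangles in general position and apply $(*)$.

We reduce the general case to this one, noting that the trace of an ambient isotopy has complexity $O(m)$. Let $\psi,\psi'$ be charts for $\Gamma,\Gamma'$, and let $A\in GL_2(\Z)$ be isotopic to $\psi\circ\psi'^{-1}$. If two components of $\Gamma$ have linearly independent classes, then $A$ sends two independent integer vectors of size $\poly(m)$ to vectors of size $\poly(m)$, so its entries are $\poly(m)$. Then $A\circ\psi'$ is a chart for $\Gamma'$ isotopic to $\psi$. After an isotopy of $\Gamma'$ we have a common chart.

Otherwise the classes are multiples $j_iv$ of a primitive class $v$. Take disjoint parallel annuli of slope $v$. In the $i$-th annulus draw a closed spiral in the class $j_iv$ with $|j_i|-1$ crossings, or a small circle if $j_i=0$. We call the resulting multicurve $\Gamma_0$ {\em standard}. Up to isotopy, each of $\psi$ and $\psi'$ is a chart for $\Gamma_0$, so we can join both $\Gamma$ and $\Gamma'$ to $\Gamma_0$.

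(b) In a chart, connect the components of each block in the pattern of a tree, using segments of length at most $2$ in general position. Perform oriented band sums along these segments. Each band sum consists of a finger move across $\poly(m)$ strands, at most one half twist, and a saddle. The trace is the required surface. If some of the resulting curves are null-homotopic, we may use (a) to turn them into small circles disjoint from all the other curves, and cap them off.

(c) Apply (b) in a collar of $\partial V$. The resulting curves are homotopic to multiples of the meridian of $V$, so by (a) we can make them standard. They then lie on the boundaries of disjoint balls in $V$, in which we cone them off.
\end{proof}

Next we put a compressing disc in an efficient position. Let $K$ be non-trivial, with exterior $E$, meridian $\mu$ and preferred longitude $\lambda$. A {\em spanning map} with framing $k$ is a proper map $f:P\to E$ of a connected planar surface which sends one boundary component, the {\em outer} one, to the class $\lambda+k\mu$, and the others to non-zero classes $j_i\mu$. Its {\em weight} is $\sum|j_i|$. By removing or restoring a neighborhood of $K$, we see that $n_K(k)$ is the least weight of a spanning map with framing $k$.

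Let $\mathcal T$ be the union of the JSJ tori of $E$. Each of them separates $E$. By \cite{js,th}, each complementary {\em piece} $Z$ is either hyperbolic of finite volume, or a Seifert fibered torus knot exterior, cable space or composing space. The base orbifolds are planar and hyperbolic, and the fibers of adjacent Seifert pieces have different slopes.

Put $n=L(K)$, which is even and at least $2$ \cite[Section 1]{gw}, and fix any $k$ with $n_K(k)=n$. Among spanning maps with framing $k$ and weight $n$ which are transverse to $\mathcal T$, choose $f$ to minimize first the number of components of $\partial P$, and then that of $f^{-1}(\mathcal T)$. We call such a map {\em minimal}. The components of $P$ cut along $f^{-1}(\mathcal T)$ are its {\em parts}, and the images of their boundary components are its {\em curves}.

\begin{proposition}
\label{prop:minimal}
A minimal spanning map has the following properties.
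\begin{enumerate}
\item[(i)] A simple closed curve which bounds no disc in $P$ has essential image in $E$. No part is a disc.
\item[(ii)] If a part $Q$ maps to the piece $Z$, then no embedded arc joining distinct components of $\partial Q$ has image homotopic in $Z$, relative to its endpoints, into $\partial Z$.
\item[(iii)] An annular part maps to a Seifert piece, and its two curves are multiples of the fiber. No two annular parts are adjacent. There are $O(n)$ curves.
\item[(iv)] On each torus of $\mathcal T\cup\partial E$, the divisibilities and the pairwise intersection numbers of the classes of the curves are $O(n^2)$. Their intersection numbers with the fiber of an adjacent Seifert piece are $O(n)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) If such a curve had null-homotopic image, we could replace the side not containing the outer boundary by a disc, and reduce the weight. If a part were a disc, we could use the incompressibility of $\mathcal T$ to redefine $f$ on it and remove a component of $f^{-1}(\mathcal T)$.

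(ii) Suppose that there is such an arc. If it is homotopic into $\mathcal T$, pushing it across $\mathcal T$ merges two components of $f^{-1}(\mathcal T)$. If it is homotopic into $\partial E$, push it there and cut $P$ along it. This replaces two boundary components by one, whose class is their sum, and we cap this off if the sum is zero. If one of the two was outer, the weight falls below $L(K)$. Otherwise the framing is unchanged, the weight does not increase, and $\partial P$ has fewer components. Each case contradicts minimality.

(iii) Let $\overline Z$ be the interior of $Z$ if $Z$ is hyperbolic, and the interior of its base orbifold if $Z$ is Seifert fibered. Give $\overline Z$ a complete hyperbolic metric of finite volume. The boundary components of the universal cover of $Z$ correspond bijectively to the parabolic fixed points in $\partial\mathbb H^3$ or $\partial\mathbb H^2$. In these terms, (ii) says that the two ends of a lift of the arc determine different parabolic points.

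The core of an annular part is peripheral and fixes two such points, so it acts trivially on hyperbolic space. It is essential by (i), so $Z$ is Seifert fibered and the core is a power of the fiber. Since adjacent fibers differ, no two annular parts are adjacent. Thus every component of $f^{-1}(\mathcal T)$ bounds a part of negative Euler characteristic. As $-\chi(P)\leq n-1$, there are $O(n)$ curves.

(iv) Let $Q$ be a non-annular part mapping to $Z$. Regarding its interior as the double of an ideal polygon, choose an ideal triangulation in which every edge joins distinct punctures. By (ii), the vertices of each lifted triangle determine three distinct parabolic points. Straightening the triangles equivariantly gives a hyperbolic metric on $\operatorname{Int}Q$, of area $2\pi|\chi(Q)|\leq 2\pi n$, and a proper 1-Lipschitz map
\begin{equation}
\label{eq:pleated}
\phi:\operatorname{Int}Q\longrightarrow \overline Z .
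\end{equation}
The metric is complete, since horospheres pull back to closed horocycles around the punctures. By (ii) again,
\begin{itemize}
\item[$(\dagger)$] no component of the preimage of an embedded cusp neighborhood contains two punctures.
\end{itemize}

Let $\gamma$ be a curve of $Q$. Take the open horoball neighborhood $H$ of the corresponding cusp of $\overline Z$ on whose boundary the shortest translation has length $1$. It is embedded, by Shimizu's lemma. Let $\ell(\gamma)$ be the translation length of $\gamma$ on this boundary. If $Z$ is Seifert fibered with fiber $h$, then $\ell(\gamma)=|\gamma\cdot h|$.

Let $U$ be the component of $\phi^{-1}(H)$ containing the puncture $\gamma$. For almost every $t>0$, the points of $U$ mapped to depth $t$ in $H$ form a closed 1-manifold. By $(\dagger)$ its image is homologous to $\gamma$ in $H$, so its length is at least $e^{-t}\ell(\gamma)$. The coarea formula gives
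\[ \ell(\gamma)=\int_0^\infty e^{-t}\ell(\gamma)\,dt\leq \operatorname{Area}(U)\leq 2\pi n .\]
Together with (iii), this proves the assertion about fibers.

If a torus bounds a hyperbolic piece, the remaining assertions follow because a plane lattice whose shortest vector has length $1$ has covolume at least $\sqrt3/2$. If it lies between Seifert pieces with fibers $h$ and $h'$, they follow because $\gamma\mapsto(\gamma\cdot h,\gamma\cdot h')$ is an injective homomorphism to $\Z^2$, and so decreases neither divisibilities nor absolute values of determinants. On $\partial E$ they follow from $\sum|j_i|=n$.
\end{proof}

We need one more remark on a Seifert piece $Z$ with fiber $h$. On each boundary torus $T$ choose a class $s_T$ which projects to the corresponding oriented boundary circle of the base. Then $H_1(Z;\R)$ is generated by $h$ and the $s_T$, subject to a single relation $\sum_T s_T=\rho h$ with $\rho\in\mathbb Q$. The boundary of a part $Q$ is null-homologous in $Z$. Hence its curves on $T$ add up to $ds_T+e_Th$, where $d$ does not depend on $T$, and
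\begin{equation}
\label{eq:degree}
d\rho+\sum_T e_T=0 .
\end{equation}
We call $d$ the {\em degree} of $Q$.

\begin{proof}[Proof of Theorem \ref{theorem:main}]
We may assume that $K$ is non-trivial. Since $n=L(K)\geq 2$, it suffices to show that $\cl(K)=\poly(n)$. Let $f:P\to E$ be a minimal spanning map, and let $Q_Z$ be the union of the parts mapping to a piece $Z$. We call a generic proper map $Q_Z\to Z$ a {\em replacement} if it has complexity $\poly(n)$ and its boundary is homotopic in $\partial Z$ to $f|_{\partial Q_Z}$. A replacement need not be homotopic to $f|_{Q_Z}$.

\begin{claim}
If $Z$ is hyperbolic, then there is a replacement.
\end{claim}
\begin{proof}[Proof of Claim]
There are no annular parts, so (\ref{eq:pleated}) gives a complete hyperbolic metric of area at most $2\pi n$ on $\operatorname{Int}Q_Z$, and a 1-Lipschitz map $\phi$ in the proper homotopy class determined by $f$. For a point $x$ of either manifold, let $r(x)$ be the length of a shortest essential loop based at $x$. On the surface such a loop is simple, so Proposition \ref{prop:minimal} (i) gives $r(x)\geq r(\phi(x))$.

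Fix a universal $\varepsilon>0$ such that $2\varepsilon$ is less than the Margulis constant, and let $Z_0=\{r\geq\varepsilon\}$ be the thick part of $\operatorname{Int}Z$. Its complement consists of cusps and solid tori. Their lifts to $\mathbb H^3$ are convex, and are at distance at least $\varepsilon/2$ from one another.

Put $\delta=\varepsilon/1000$. By the area bound, the subset $\{r\geq\varepsilon/2\}$ of the surface is covered by $O(n)$ triangles of diameter at most $\delta$, belonging to the Delaunay triangulation of a net. Let $Q_1$ be the union of those which meet $\phi^{-1}(\{r\geq 3\varepsilon/4\})$. Homotope $\phi$ near $Q_1$, moving points by at most $3\delta$, so that the triangles of $Q_1$ become geodesic, in general position and transverse to $\partial Z_0$. Then $Q_0=\phi^{-1}(Z_0)$ is a compact surface in the interior of $Q_1$. A lifted triangle meets at most one lifted component of the thin part, and meets it in a convex set. So $(*)$ shows that $Q_0\to Z_0$ is a generic proper map of complexity $O(n^3)$.

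Each component of the complement of $Q_0$ is a planar surface mapping into a solid torus or a cusp. Its boundary curves form a block on the corresponding torus of $\partial Z_0$. In a solid torus each block is null-homologous, and we replace all these surfaces by those of Proposition \ref{prop:torus} (c).

In a cusp, each surface has at most one puncture by $(\dagger)$, which depends only on the proper homotopy class. The total class of its block is therefore that of the puncture, or zero if there is none. We compactify the cusp to $T\times[0,1]$ and use Proposition \ref{prop:torus} (b). In both cases each planar surface is replaced by a homeomorphic one, so the new domain is again $Q_Z$.
\end{proof}

\begin{claim}
If $Z$ is Seifert fibered, then there is a replacement.
\end{claim}
\begin{proof}[Proof of Claim]
We first choose the classes $s_T$ so that every curve on $T$ has coordinates $O(n^2)$ in the basis $s_T,h$. If all these curves are multiples of $h$, any choice will do, by Proposition \ref{prop:minimal} (iv). Otherwise arrange that one of them is $\gamma_0=a_0s_T+b_0h$ with $|b_0|<|a_0|$. Then any curve $\gamma=as_T+bh$ has $a=O(n)$ and $|b|\leq|\gamma\cdot\gamma_0|+|a|=O(n^2)$.

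Identify $T$ with $\R^2/\Z^2$ by this basis, so that the fibers are vertical. After a homotopy, $f|_{\partial Q_Z}$ is a generic polygonal multicurve, close to a union of geodesics, whose length, number of edges and complexity are $\poly(n)$.

Let $p$ be the number of boundary tori of $Z$. If $p\geq2$, let $\mathcal A$ be a union of $p-1$ vertical annuli cutting $Z$ into one solid torus. If $p=1$, let $\mathcal A$ be a vertical annulus cutting $Z$ into two solid tori. In either case one of the solid tori, say $V_1$, meets every boundary torus.

Suppose that every part in $Z$ has degree zero. In a collar of each $T$, apply Proposition \ref{prop:torus} (b), with one block for each part that meets $T$. This merges the curves of a part on $T$ into one curve, of class $e_Th$. By Proposition \ref{prop:torus} (a) we can move these curves into the vertical annuli $T\cap V_1$. For each part $\sum_T e_T=0$ by (\ref{eq:degree}), so Proposition \ref{prop:torus} (c), applied to $V_1$, completes a replacement.

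Now suppose that some part has non-zero degree. It meets every boundary torus, so $p=O(n)$, and (\ref{eq:degree}) gives $\rho=\poly(n)$. Take a closed 1-form $\theta$ on $Z$ which is linear on each boundary torus and has periods $\theta(h)=1$ and $\theta(s_T)=\rho/p$. Its integral over any subarc of $f|_{\partial Q_Z}$ is $\poly(n)$.

Make $f$ transverse to $\mathcal A$. Then $f^{-1}(\mathcal A)$ consists of $\poly(n)$ arcs and some circles. Cut $Q_Z$ along the arcs only, and consider a resulting component. Each of its boundary circles maps to the boundary of one of the solid tori. Those which map to the boundary of a given solid torus $V$ add up to a multiple of $h$ in $H_1(V)$, because together with some curves in $\mathcal A$ they bound a surface in $V$. If both solid tori occur, divide the component by a single new circle separating the two kinds of boundary circles, and map this circle to $\mathcal A$ in any way.

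We call the arcs and the new circles {\em seams}, and their complementary components {\em regions}. From now on we retain the map only on $\partial Q_Z$ and the seams. Each region $R$ is assigned to a solid torus $V$, and $\partial R$ maps to $\partial V$ with total class $m_Rh\in H_1(V)$, where
\[ m_R=\int_{\partial R}\theta\in\Z .\]
The sum of the $m_R$ over the regions of a part $Q$ is $\int_{\partial Q}\theta=0$. If we add to a seam a full turn around its annulus, then $m_R$ increases by one on one side of the seam and decreases by one on the other.

First add turns so that $|\int\theta|\leq1$ on every seam. Then every $m_R$ is $\poly(n)$. Next, in each part, take a spanning tree of the graph dual to the seams. Working inwards from its leaves, add $\poly(n)$ turns to the seams of the tree so that all the $m_R$ vanish.

Every seam now has $\int\theta=\poly(n)$. Each annulus of $\mathcal A$ has coordinates $(x,y)\in[0,1]\times\R/\Z$ in which $\theta$ is cohomologous to $dy$ relative to the boundary. Drawing the seams as polygons in these coordinates, with the same endpoints, we make them generic with $\poly(n)$ crossings. The boundaries of the regions then form a generic multicurve of complexity $\poly(n)$ on the boundary of each solid torus $V$, partitioned into blocks which are null-homologous in $V$. Fill in the regions by Proposition \ref{prop:torus} (c). Gluing along $\mathcal A$ gives a replacement.
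\end{proof}

Insert a product neighborhood at each JSJ torus, and join the replacements on its two sides by Proposition \ref{prop:torus} (a). We obtain a generic spanning map $P\to E$ of complexity $\poly(n)$. Apply (a) once more in a collar of $\partial E$, to make the outer curve a simple closed curve $K'$, and the other curves standard spirals in disjoint meridional annuli, with $O(n)$ crossings in all. Cone off the spirals in disjoint balls in the neighborhood of $K$.

The result is a generic disc of complexity $\poly(n)$ bounded by $K'$. Since $K'$ is a longitude, it is isotopic to $K$, and Proposition \ref{prop:finger} completes the proof.
\end{proof}

For Theorem \ref{theorem:three} we use the following theorem of Agol \cite{ag2}. A $\pi_1$-injective pair of pants in a cusped orientable hyperbolic 3-manifold, with its boundary in the cusps, is properly homotopic either to an embedding or to an immersion with a single clasp. In the latter case it is the twice-punctured clasp disc of one component of the Whitehead link, possibly after Dehn filling of the other component.

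\begin{proof}[Proof of Theorem \ref{theorem:three}]
By \cite[Section 1]{gw}, we have $n_K(k)\equiv k \pmod 2$, and
\[ n_K(k)=\min\{n_K(k-1),n_K(k+1)\}+1 \quad\textrm{for odd } k .\]
A disc with one clasp has two holes and framing $\pm2$. It is therefore enough to show that if $n_K(k)=2$, then $K$ bounds a disc with one clasp and framing $k$.

Take a minimal spanning map $f:P\to E$ with this framing, and let $Z$ be the piece containing $\partial E$. The classes $\mu$ and $\lambda+k\mu$ are independent. So by Proposition \ref{prop:minimal} (iii), some component of $\partial P$ lies on a non-annular part $Q$, which must map to $Z$. Hence $P$ and $Q$ are pairs of pants, and the two inner curves of $P$ are $\pm\mu$. Any other part would be an annulus between $Q$ and $\partial P$, since annular parts are not adjacent. It would also map to $Z$, which is impossible because the JSJ tori separate. Thus $f(P)\subset Z$.

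Suppose that $Z$ is Seifert fibered. The three curves add up to a non-zero class in $H_1(\partial E)$, so $P$ has non-zero degree by (\ref{eq:degree}). Therefore $Z$ has no other boundary torus, and $K$ is a torus knot. By \cite[Section 4]{gw}, every compressing disc of the $(a,b)$-torus knot has at least $(|a|-1)(|b|-1)$ holes of one fixed sign. So $K$ is a trefoil, and $k$ is the framing of its usual disc with one clasp.

Suppose that $Z$ is hyperbolic. By Proposition \ref{prop:minimal} (ii), two boundary loops generating $\pi_1(P)$ map to parabolics with distinct fixed points, and their product is parabolic. Such a pair freely generates a conjugate of the level two congruence subgroup of $PSL_2(\Z)$, so $f$ is $\pi_1$-injective. It is not properly homotopic to an embedding, since a longitude must meet a meridian. By Agol's theorem it is a twice-punctured clasp disc. Its two disjoint boundary curves are the meridians, and capping them off gives the required disc.
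\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:genus}]
The lower bound is \cite[Theorem 1 and Proposition 1]{it}. For the examples, place a knot below the plane $z=0$ so that it has a regular projection. Take the vertical annulus from the knot up to this plane, and cap it with a singular disc in $z\geq0$. This compressing disc has one hole for each crossing, where the overstrand pierces the wall above the understrand, and crossings of opposite signs give holes of opposite signs. For the figure-eight knot this gives $n_K(0)\leq4$, which settles $g=1$.

For $g\geq2$, let $K$ be the closure of the 3-braid $\sigma_1\sigma_2^{-1}\beta_g$, where
\[
\beta_g=\begin{cases}
\sigma_1^{g}\sigma_2^{-g}, & g \textrm{ even},\\
(\sigma_1\sigma_2^{-1})^3\sigma_1^{g-3}\sigma_2^{3-g}, & g\textrm{ odd}.
\end{cases}
\]
Since $\beta_g$ is a pure braid, $K$ is a knot. Its diagram is reduced, prime and alternating, with three Seifert circles and $g+1$ crossings of each sign. Hence $K$ has genus $g$ \cite{cr}. It is fibered because the braid is homogeneous \cite{st}. Its crossing number is even, so it is not a $(2,b)$-torus knot, and it is hyperbolic by \cite{me}.

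The disc above gives a spanning map with $g+1$ meridional boundary components of each sign. For each crossing, consider the arc in the domain which goes from its hole vertically up to the cap, crosses the cap along a chord, and comes down the wall above the overstrand to the outer boundary. Its image goes up and down the same vertical segment, with a loop in $z\geq0$ in between. So it is homotopic into $\partial E$.

The chords are those of the Gauss diagram. Smoothing the first two crossings of the braid gives the closure of $\beta_g$, which has three components, so the chords of these two crossings are disjoint. Cut along the two corresponding arcs, as in the proof of Proposition \ref{prop:minimal} (ii). This absorbs one positive and one negative meridian into the outer boundary, and leaves a spanning map with framing $0$ and weight $2g$.
\end{proof}

We have not tried to optimize the exponent in Theorem \ref{theorem:main}, and we do not know whether $\cl(K)$ is bounded by a linear function of $L(K)$. For the unknotting number we propose a sharp bound.

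\begin{conjecture}
$n_K(k)\geq 2u(K)$ for every $k$.
\end{conjecture}

By Theorem \ref{theorem:three} this holds whenever $u(K)\leq2$. It also holds for torus knots, by the computation in \cite{gw}.

\end{document}
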